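# A short proof of Baik–Rains fluctuations for the stationary ASEP and six-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal proved that the current of the stationary ASEP and the height of the stationary stochastic six-vertex model have Baik–Rains fluctuations near the characteristic line. We give a short proof of both statements, for all parameters. Lagrange interpolation in the parameter of one row matches the stationary model with a Schur measure of infinite mass. This expresses $\mathbb E(h+m)_+$, where $h$ is the height, through two Hankel matrices, with an error bounded uniformly in the size of the system. The asymptotics then reduce to one integral over a circle.

## 1. Introduction

### 1.1. The theorem

**The ASEP.** Particles on $\mathbb Z$ jump right at rate $R$ and left at rate $L$, where $R>L\ge0$. Jumps to occupied sites are suppressed. Initially, sites are occupied independently with probability $b\in(0,1)$. The current $J_t(k)$ is the number of particles that start in $(-\infty,0]$ and lie in $(k,\infty)$ at time $t$, minus the number that start in $(0,\infty)$ and lie in $(-\infty,k]$ at time $t$.

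**The stochastic six-vertex model.** Take a grid with $M$ columns and $N$ rows. Each edge carries at most one arrow, directed up or right. Independently, an arrow enters each row from the left with probability $b_1\in(0,1)$, and each column from below with probability $b_2\in(0,1)$. Vertices conserve arrows. A lone arrow entering a vertex goes straight with probability $\delta_1$ if it is vertical and $\delta_2$ if it is horizontal; otherwise it turns. We assume $0<\delta_1<\delta_2<1$ and the stationarity condition
$$b_1(1-b_2)(1-\delta_2)=b_2(1-b_1)(1-\delta_1),\tag{1.1}$$
which forces $b_1>b_2$. Put $q=\delta_1/\delta_2$ and $\chi_i=b_i(1-b_i)$. The height is
$$h=h(M,N)=\#\{\text{arrows entering on the left}\}-\#\{\text{arrows leaving at the top}\}.$$
Real arguments are rounded down. Up to a bounded rounding error, this is the height function of [A].

**The Baik–Rains distribution.** Fix $c,s\in\mathbb R$. Let $\mathsf K$ be the operator on $L^2(s,\infty)$ with kernel $\mathsf K(\xi,\xi')=\int_0^\infty \operatorname{Ai}(\xi+c^2+t)\operatorname{Ai}(\xi'+c^2+t)\,dt$. The determinant $\det(1-\mathsf K)=F_{\rm GUE}(s+c^2)$ is positive. Put
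$$\begin{aligned}
\mathcal R&=s+e^{-2c^3/3}\int_s^\infty\!\!\int_0^\infty e^{-c(\xi+t)}\operatorname{Ai}(\xi+t+c^2)\,dt\,d\xi,\\
\Phi(\xi)&=e^{-2c^3/3}\int_s^\infty \mathsf K(\xi,t)e^{-ct}\,dt-\int_0^\infty e^{ct}\operatorname{Ai}(\xi+t+c^2)\,dt,\\
\Psi(\xi)&=e^{2c^3/3+c\xi}-\int_0^\infty e^{-ct}\operatorname{Ai}(\xi+t+c^2)\,dt.
\end{aligned}$$
The function
$$\mathcal G_c(s)=\det(1-\mathsf K)\Big[\mathcal R-\int_s^\infty \big((1-\mathsf K)^{-1}\Phi\big)(\xi)\,\Psi(\xi)\,d\xi\Big]$$
is smooth in $s$, and the Baik–Rains distribution function is $F_{{\rm BR};c}=\mathcal G_c'$.

**Theorem 1** (Aggarwal [A]). *Let $c,s\in\mathbb R$.*

*(a) For the ASEP, with $\chi=b(1-b)$,*
$$\lim_{T\to\infty}\mathbb P\Big[J_{T/(R-L)}\big((1-2b)T+2c\chi^{1/3}T^{2/3}\big)\ge b^2T-2bc\chi^{1/3}T^{2/3}-\chi^{2/3}sT^{1/3}\Big]=F_{{\rm BR};c}(s).$$

*(b) For the six-vertex model, put $\kappa=(1-\delta_1)/(1-\delta_2)$ and*
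$$\mathsf x=(1-\delta_2)\big(b_1+\kappa(1-b_1)\big),\qquad \mathsf y=(1-\delta_1)\big(b_2+\kappa^{-1}(1-b_2)\big),$$
$$\varsigma=\frac{2(\delta_2-\delta_1)^{2/3}(\chi_1\chi_2)^{1/6}}{\sqrt{(1-\delta_1)(1-\delta_2)}},\qquad \mathcal F=\big((\delta_2-\delta_1)\chi_1\chi_2\big)^{1/3}.$$
*Then*
$$\lim_{T\to\infty}\mathbb P\Big[h\big(\mathsf x(T+\varsigma cT^{2/3}),\mathsf yT\big)\ge b_1b_2(\delta_2-\delta_1)T-b_1(1-\delta_2)\varsigma cT^{2/3}-\mathcal FsT^{1/3}\Big]=F_{{\rm BR};c}(s).$$

(The arXiv text of [A] has $\delta_1-\delta_2$ in $\mathcal F$, which is a sign misprint.)

### 1.2. Previous work

The limit law is due to Baik and Rains [BR]. Ferrari and Spohn [FS] proved (a) for $L=0$. Balázs and Seppäläinen [BS] found the order of the variance for all $L<R$.

Aggarwal's proof of Theorem 1 starts from $q$-moment formulas for the higher spin vertex model. It fuses $J$ rows and continues analytically in $q^{-J}$, which gives a Fredholm determinant for non-stationary data. It then analyzes this determinant on nearly touching contours, and reaches stationarity by coupling.

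Bufetov, Mucciconi and Petrov [BMP] derived such determinants more directly, still by fusion and analytic continuation. Imamura, Mucciconi and Sasamoto [IMS] proved a higher spin analogue using fusion, $q$-Whittaker measures and elliptic Cauchy determinants. Quastel and Sarkar [QS] proved convergence of the ASEP to the KPZ fixed point around density $1/2$, by comparison with the TASEP. The extension to all densities and to the six-vertex model, by Aggarwal, Corwin and Hegde [ACH], uses Theorem 1 as an input.

For step data, Borodin [B] found a short route to the asymptotics through Schur measures, by matching known moment formulas. It is adapted to one-sided Bernoulli data in [AB, Appendix B].

### 1.3. What is new

The main contribution is the proof. It uses no higher spin model, fusion, $q$-moment formula or Mellin–Barnes integral, and the vertex model is exactly stationary throughout. It assumes no fluctuation theorem for any model, including the TASEP.

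It also gives two statements that are, to my knowledge, new. The first is a limit theorem uniform in the parameters. It implies both parts of Theorem 1.

**Theorem 2.** *Consider a sequence of stationary six-vertex models with $q\le q_0<1$ and with $b_1,b_2$ in a fixed compact subset of $(0,1)$. Suppose that, for some numbers $\sigma\to\infty$,*
$$\frac{N\chi_1(b_1-b_2)}{\sigma^3}\to1,\qquad \frac{M\chi_2-N\chi_1}{\sigma^2}\to2c.\tag{1.2}$$
*Put $\bar h=Nb_1-Mb_2$. Then $\mathbb P[h\ge\bar h-s'\sigma]\to F_{{\rm BR};c}(s)$ whenever $s'\to s$.*

The second is a finite-size formula with bounded error. Let $A,B$ be symmetric kernels on $\mathbb Z_{\ge0}$ or on $(0,\infty)$, bounded by $Ce^{-(\xi+\xi')/C}$, with $1-AB$ invertible on $L^2$. Write $\mathbf 1$ for the constant function, and define
$$\mathcal D(t;A,B)=\det(1-AB)\Big[t+\langle B\mathbf 1,\mathbf 1\rangle+\big\langle(1-AB)^{-1}A(\mathbf 1-B\mathbf 1),\,\mathbf 1-B\mathbf 1\big\rangle\Big].$$
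The pairings converge, because
$$(1-AB)^{-1}A=A+A\big[B(1-AB)^{-1}\big]A\tag{1.3}$$
has a kernel with the same exponential decay as $A$.

With $(z;q)_\infty=\prod_{k\ge0}(1-zq^k)$, let
$$G(w)=\frac{(1-b_2+b_2w)^M}{(1-b_1+b_1w)^N}\,Q(w),\qquad Q(w)=\frac{(q/w;q)_\infty}{(qw;q)_\infty},\qquad \widetilde G(w)=\frac1{G(1/w)}.$$
All singularities of $G$ and $\widetilde G$ are real. For such a function $f$, write
$$[f]_k=\frac1{2\pi i}\oint f(w)w^{-k-1}\,dw,$$
where the contour encloses $0$ and the negative singularities, but no positive singularity. Put $u_k=[G]_k$ and $v_k=[\widetilde G]_k$.

**Theorem 3.** *Let $q\le q_0<1$, and let $M,N\ge0$ and $m\ge-N$ be integers. Put $A=(u_{m+2+i+j})_{i,j\ge0}$ and $B=(v_{m+2+i+j})_{i,j\ge0}$. Then $1-AB$ is invertible, and*
$$\big|\,\mathbb E(h+m)_+-\mathcal D\big(m+1-G'(1);A,B\big)\big|\le C(q_0).$$

**Credit for ideas.** Determining a partition function from its symmetry, degree and special values is the method of Korepin and Izergin [K, I]. For its link with Macdonald's difference operators, see [W]. The observable $W_n$ below, and its comparison with an indicator, come from [B]. Extending an identity by changing the specialization of symmetric functions is used in [BCFV]. The rank-one treatment of the stationary singularity follows [FS]. The stationarity property in Section 2 appears in [A], and the ASEP limit in [BCG, A2]; we reprove both.

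### 1.4. Classical facts used

A *specialization* $\rho$ is a summable family of nonnegative variables, each declared *ordinary* or *dual*. It assigns nonnegative values $s_\lambda(\rho)$ to the Schur functions, with
$$H_\rho(z):=\sum_k s_{(k)}(\rho)z^k=\frac{\prod_{u\text{ dual}}(1+uz)}{\prod_{u\text{ ordinary}}(1-uz)},\qquad E_\rho(z):=\sum_k s_{(1^k)}(\rho)z^k=\frac1{H_\rho(-z)}.$$
We write $\ell(\lambda)$ for the number of rows of $\lambda$ and $\lambda'$ for its transpose. The following facts are in [M, Chapter I].

* **Cauchy identity.** $\sum_\lambda s_\lambda(\rho)s_\lambda(\rho')$ is a product over pairs $(u,v)\in\rho\times\rho'$. The factor is $(1-uv)^{-1}$ if $u,v$ have the same type, where $uv<1$ is required, and $1+uv$ otherwise.
* **Branching and Pieri rules.** $s_\lambda(\rho\cup u)=\sum_\nu u^{|\lambda/\nu|}s_\nu(\rho)$, summed over horizontal strips $\lambda/\nu$ if $u$ is ordinary and over vertical strips if $u$ is dual. Multiplying $s_\nu$ by $s_{(k)}$, respectively $s_{(1^k)}$, adds a horizontal, respectively vertical, strip of size $k$ in all possible ways.
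* **Complementation.** If $\ell(\lambda)\le r$, the numbers $\lambda_i-i+1$ $(1\le i\le r)$ and $j-\lambda_j'$ $(j\ge1)$ list every integer $\ge1-r$ exactly once.

We also use the Borodin–Okounkov formula [BO, Theorem 1 and Section 3], with partitions transposed. If $E_\rho$ and $E_{\rho'}$ are analytic and zero-free near the closed unit disc, then for $n\ge0$,
$$\frac{\sum_{\ell(\lambda)\le n}s_\lambda(\rho)s_\lambda(\rho')}{\sum_\lambda s_\lambda(\rho)s_\lambda(\rho')}=\det(1-K)_{\ell^2(\mathbb Z_{\ge0})},\qquad K_{ij}=\sum_{k\ge1}U_{n+i+k}V_{n+j+k}.\tag{1.4}$$
Here $U_k$ and $V_k$ are the Laurent coefficients on the unit circle of $E_\rho(w)/E_{\rho'}(1/w)$ and $E_{\rho'}(w)/E_\rho(1/w)$.

## 2. Removing a row of the six-vertex model

Fix $q\in(0,1)$ and put $d(z)=(1-z)/(1-qz)$. We give the rows parameters $X=(x_1,\dots,x_N)$, from the bottom up, and the columns parameters $Y=(y_1,\dots,y_M)$.

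The input of row $i$ has odds $1/x_i$, meaning that it is occupied with probability $1/(1+x_i)$. The input of column $j$ has odds $y_j$. The vertex where they meet uses $\delta_2=d(x_iy_j)$ and $\delta_1=qd(x_iy_j)$. By (1.1), the model of Section 1 is the case
$$x_i=x=\frac{1-b_1}{b_1},\qquad y_j=y=\frac{b_2}{1-b_2},\qquad xy=\frac{1-\delta_2}{1-\delta_1}<1.\tag{2.1}$$
Call $(X;Y)$ *admissible* if all entries are positive and all $x_iy_j<1$. Expectations are finite sums, rational in the parameters, so they also make sense when some weights are negative.

**Two local identities.** A vertex is a transition matrix from (left, bottom) to (top, right), acting on row vectors. It equals $\check R(z)=1+d(z)e$ with $z=x_iy_j$, where
$$e:\quad \langle10|\mapsto\langle01|-\langle10|,\qquad \langle01|\mapsto q\big(\langle10|-\langle01|\big),\qquad \langle00|,\langle11|\mapsto0.$$
Let $\mathbf p_\alpha$ be the Bernoulli law with odds $\alpha$. Then
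$$(\mathbf p_\alpha\otimes\mathbf p_\beta)\,\check R(\beta/\alpha)=\mathbf p_\beta\otimes\mathbf p_\alpha,\tag{2.2}$$
$$\check R_1(z)\check R_2(zz')\check R_1(z')=\check R_2(z')\check R_1(zz')\check R_2(z),\tag{2.3}$$
where the subscript $k$ indicates action on positions $k,k+1$ of $\{0,1\}^3$.

Identity (2.2) says that $d(z)+z(1-qd(z))=1$. For the Yang–Baxter equation (2.3), expand using $e^2=-(1+q)e$, $e_1e_2e_1=qe_1$ and $e_2e_1e_2=qe_2$. What remains is the elementary identity
$$d(z)+d(z')-(1+q)d(z)d(z')=d(zz')\big(1-qd(z)d(z')\big).$$

We need three properties of the model.

1. **Stationarity.** Deleting the first row or the first column leaves the model with the remaining parameters. This follows by applying (2.2) along that row or column.

2. **Additivity.** The subrectangle formed by the columns $>j$ and the rows $>i$ has height $h(M,N)-h(j,i)$. This follows from arrow conservation.

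3. **Symmetry.** The law of $h$ is symmetric in $Y$. Indeed, attach $\check R(y_{j+1}/y_j)$ to the top outputs of columns $j$ and $j+1$; this does not change $h$. By (2.3), the extra vertex moves down through each row, exchanging $y_j$ and $y_{j+1}$ in that row. At the bottom, (2.2) absorbs it and exchanges the input odds.

**Interpolation.** Call $Y$ *generic* if its entries are positive and distinct and $y_j\ne qy_k$ for all $j,k$. Let $\mathcal V_Y$ be the space of rational functions
$$\frac{p(x)}{(1+x)\prod_{j=1}^M(1-qxy_j)},\qquad \deg p\le M+1.$$
Such a function is determined by its values at the $M+2$ points $0,\infty,1/y_1,\dots,1/y_M$. Hence there are $\gamma_0,\gamma_\infty,\gamma_1,\dots,\gamma_M\in\mathcal V_Y$, depending only on $Y$ and $q$, such that
$$f(x)=\gamma_0(x)f(0)+\gamma_\infty(x)f(\infty)+\sum_{j=1}^M\gamma_j(x)f(1/y_j)\qquad\text{for all }f\in\mathcal V_Y.\tag{2.4}$$

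**Lemma 4.** *Let $\Theta:\mathbb Z\to\mathbb R$ be any function, and put $P_n(X;Y)=\mathbb E\,\Theta(n-N+h)$, where $N$ is the length of $X$. If $Y$ is generic and $(x,X;Y)$ is admissible, then*
$$P_n(x,X;Y)=\gamma_0(x)P_n(X;Y)+\gamma_\infty(x)P_{n-1}(X;Y)+\sum_{j=1}^M\gamma_j(x)P_{n-1}(X;Y\setminus y_j).\tag{R}$$

*Proof.* The parameter $x$ enters only through the input and the $M$ vertices of the first row. So the left side lies in $\mathcal V_Y$. We find its special values using stationarity and additivity.

At $x=0$ the first input is occupied, so $h(0,1)=1$. Deleting the first row lowers both the height and the number of rows by one. The value is $P_n(X;Y)$.

At $x=\infty$ the first input is empty, so $h(0,1)=0$. The value is $P_{n-1}(X;Y)$.

At $x=1/y_1$ the corner vertex is $\check R(1)=1$, so $h(1,1)=0$. Deleting the first row and first column gives the value $P_{n-1}(X;Y\setminus y_1)$. By symmetry the same holds for every $y_j$.

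Now apply (2.4). ∎

## 3. The same recursion for a Schur measure

Let $(X;Y)$ be admissible. For $0\le a\le1$, let $\hat X_a$ be the specialization with ordinary variables $X$ and dual variables $a,q,q^2,\dots$. Define $\hat Y_a$ likewise, and omit the subscript when $a=1$. For $a<1$, the Cauchy identity gives
$$\sum_\lambda s_\lambda(\hat X_a)s_\lambda(\hat Y_a)=\frac{\mathcal Z_a}{1-a^2},\qquad \mathcal Z_a=E_{\hat X_0}(a)E_{\hat Y_0}(a)\sum_\nu s_\nu(\hat X_0)s_\nu(\hat Y_0).$$
The product $\mathcal Z(X;Y):=\mathcal Z_1$ is finite, and
$$\mathcal Z(x,X;Y)=H_{\hat Y}(x)\,\mathcal Z(X;Y),\qquad \mathcal Z(X;Y)=H_{\hat X}(y_j)\,\mathcal Z(X;Y\setminus y_j).\tag{3.1}$$
Define a positive measure of infinite mass by
$$\mu(\lambda)=s_\lambda(\hat X)s_\lambda(\hat Y)/\mathcal Z(X;Y).$$
For $n\in\mathbb Z$ put
$$\tau_n=\mu\{\ell(\lambda)\le n\},\qquad W_n(\lambda)=\prod_{j\ge1}\frac1{1+q^{\,n+j-\lambda_j'}},\qquad S_n(X;Y)=\sum_\lambda\mu(\lambda)W_n(\lambda).$$

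**Lemma 5.** *For every $n$, we have $\mu\{\ell(\lambda)=n\}\le1$ and $|S_n-\tau_n|\le(1-q)^{-2}$.*

*Proof.* Let $\lambda^-$ be $\lambda$ with its first column removed. If $\lambda/\nu$ is a vertical strip, then so is $\nu/\lambda^-$. The branching and Pieri rules therefore give
$$s_\lambda(\hat X)\le\sum_{\nu:\ \nu/\lambda^-\text{ vertical strip}}s_\nu(\hat X_0)=E_{\hat X_0}(1)\,s_{\lambda^-}(\hat X_0).$$
The same holds for $Y$. The map $\lambda\mapsto\lambda^-$ is injective on $\{\ell(\lambda)=n\}$, so summing gives the first claim.

Write $\ell=\ell(\lambda)=\lambda_1'$. If $\ell>n$, then $W_n\le q^{\ell-n-1}$. If $\ell\le n$, then $0\le1-W_n\le q^{n+1-\ell}/(1-q)$. Summing over $\ell$ gives the second claim. ∎

**Lemma 6.** *$S_n$ satisfies* (R), *under the same assumptions on $x,X,Y$.*

*Proof.* For a specialization $\rho$, write $\Sigma_n(\rho;Y)=\sum_\lambda s_\lambda(\rho)s_\lambda(\hat Y)W_n(\lambda)$.

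*Step 1: finitely many variables.* Let $Z=(z_1,\dots,z_r)$ consist of ordinary variables with $z_iy_j<1$. Put $\zeta=q^{n+1-r}$. By complementation, for $\ell(\lambda)\le r$,
$$W_n(\lambda)=\frac1{(-\zeta;q)_\infty}\prod_{k=1}^r\big(1+\zeta q^{\lambda_k+r-k}\big).$$
The Cauchy identity and the bialternant formula for $s_\lambda(Z)$ give
$$\sum_\lambda\det\big[z_i^{\lambda_k+r-k}\big]\,s_\lambda(\hat Y)=\prod_{i<k}(z_i-z_k)\prod_iH_{\hat Y}(z_i).$$
Apply $\prod_i(1+\zeta\mathsf T_i)$, where $\mathsf T_i$ replaces $z_i$ by $qz_i$. This multiplies the term indexed by $\lambda$ by $(-\zeta;q)_\infty W_n(\lambda)$. Hence
$$\Pi_n(Z;Y):=\frac{\Sigma_n(Z;Y)}{\prod_iH_{\hat Y}(z_i)}=\frac1{(-\zeta;q)_\infty}\sum_{I\subseteq\{1,\dots,r\}}\zeta^{|I|}q^{\binom{|I|}2}\prod_{i\in I}\Big(F_Y(z_i)\prod_{k\notin I}\frac{z_k-qz_i}{z_k-z_i}\Big),\tag{3.2}$$
where
$$F_Y(z)=\frac{H_{\hat Y}(qz)}{H_{\hat Y}(z)}=\frac1{1+z}\prod_{j=1}^M\frac{1-zy_j}{1-qzy_j}.$$

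The right side of (3.2) is symmetric in $Z$, so its apparent simple poles at $z_i=z_k$ cancel. It is bounded as $z_1\to\infty$. As a function of $z_1$, it therefore lies in $\mathcal V_Y$. With $Z'=(z_2,\dots,z_r)$, its special values are as follows.

* At $z_1=0$, the defining series gives $\Pi_n(Z';Y)$.
* At $z_1=\infty$, $F_Y(z_1)$ vanishes, so only sets $I\not\ni1$ contribute. Their factors with $k=1$ become $1$. Lowering both $n$ and $r$ by one leaves $\zeta$ unchanged, so the value is $\Pi_{n-1}(Z';Y)$.
* At $z_1=1/y_j$, $F_Y(z_1)$ vanishes again. The factor with $k=1$ is $(1-qz_iy_j)/(1-z_iy_j)$, which turns $F_Y(z_i)$ into $F_{Y\setminus y_j}(z_i)$. The value is $\Pi_{n-1}(Z';Y\setminus y_j)$.

Apply (2.4) at $z_1=x$ and multiply by $\prod_{i\ge2}H_{\hat Y}(z_i)$. For $\rho=Z'$ we obtain
$$\frac{\Sigma_n(x\cup\rho;Y)}{H_{\hat Y}(x)}=\gamma_0(x)\Sigma_n(\rho;Y)+\gamma_\infty(x)\Sigma_{n-1}(\rho;Y)+\sum_j\gamma_j(x)H_\rho(y_j)\Sigma_{n-1}(\rho;Y\setminus y_j).\tag{3.3}$$

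*Step 2: changing the specialization.* By the branching and Pieri rules, each of the $M+3$ terms in (3.3) is a constant times a series $\sum_\nu a_\nu s_\nu(\rho)$. Its coefficients $a_\nu$ are nonnegative and do not depend on $\rho$.

Identity (3.3) holds for any number of small ordinary variables. Schur polynomials are homogeneous and linearly independent, so it holds for the coefficient of each $s_\nu$. It therefore holds for every $\rho$ for which all the series converge. By Lemma 5, this includes $\rho=\hat X$. Divide by $\mathcal Z(X;Y)$ and use (3.1) to get (R). ∎

**Proposition 7.** *Let $\Theta(n)=S_n(\varnothing;\varnothing)$. For every admissible $(X;Y)$ and every $n\in\mathbb Z$,*
$$S_n(X;Y)=\mathbb E\,\Theta(n-N+h).$$

*Proof.* Both sides satisfy (R), and they agree for $X=Y=\varnothing$. By induction on $N$, they agree whenever $Y=\varnothing$.

Next, $S_n(\varnothing;Y)=S_n(Y;\varnothing)$. Also, $N-h$ has the same law in the models $(\varnothing;Y)$ and $(Y;\varnothing)$: it is a sum of independent Bernoulli variables with odds $y_j$. So the two sides agree whenever $X=\varnothing$.

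Induction on $N$ using (R) now proves the identity for all generic $Y$. Both sides are continuous in $Y$; for the left side, note that $\mathcal ZS_n$ is a convergent power series with nonnegative coefficients. This gives the general case. ∎

## 4. Proof of Theorem 3

Return to the homogeneous parameters (2.1). Fix $r\in(1,1/q)$. We may compute $u_k$ on the circle centered at $-x$ and passing through $r$, and $v_k$ on the circle centered at $-y$ and passing through $r$. On these circles $|w|\ge r$. Hence $u_k,v_k=O(r^{-k})$ as $k\to+\infty$.

**Proposition 8.** *In the notation of Theorem 3, $1-AB$ is invertible and $\tau_{m+N}=\mathcal D(m+1-G'(1);A,B)$.*

*Proof.* *Step 1: a determinant for $0\le a<1$.* Take $\rho=\hat Y_a$ and $\rho'=\hat X_a$ in (1.4). Up to reciprocal constant factors, the two functions there are
$$w^NG(w)\frac{1-a/w}{1-aw}\qquad\text{and}\qquad w^N\widetilde G(w)\frac{1-a/w}{1-aw}.$$
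Put $\phi_k=[G/(1-aw)]_k$ and $\psi_k=[\widetilde G/(1-aw)]_k$. For $x,y<1$, formula (1.4) with $n=m+N$ becomes
$$\frac{1-a^2}{\mathcal Z_a}\sum_{\ell(\lambda)\le m+N}s_\lambda(\hat X_a)s_\lambda(\hat Y_a)=\det(1-K),\tag{4.1}$$
$$K_{ij}=\sum_{k>m}(\phi_{i+k}-a\phi_{i+k+1})(\psi_{j+k}-a\psi_{j+k+1}).$$

Both sides of (4.1) are real analytic on the connected set $\{x,y>0,\ xy<1\}$. On the left, the sum is a convergent power series. On the right, the circles above, with $1<r<1/\max(a,q)$, show that $\phi_k$ and $\psi_k$ decay exponentially, locally uniformly for nearby complex $(x,y)$. So (4.1) holds on this whole set.

Taking $a=0$ and replacing $m$ by $m+1$ in (4.1) shows that $\det(1-AB)>0$. Thus $1-AB$ is invertible.

*Step 2: $K-AB$ has rank one.* Since $u_{k+1}=\phi_{k+1}-a\phi_k$ and $v_{k+1}=\psi_{k+1}-a\psi_k$,
$$(\phi_i-a\phi_{i+1})(\psi_j-a\psi_{j+1})-u_{i+1}v_{j+1}=(1-a^2)(\phi_i\psi_j-\phi_{i+1}\psi_{j+1}).$$
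Telescoping gives $K=AB+(1-a^2)\,\phi\otimes\psi$, where $\phi=(\phi_{m+1+i})_{i\ge0}$ and $\psi=(\psi_{m+1+i})_{i\ge0}$. By (4.1) and monotone convergence,
$$\tau_{m+N}=\det(1-AB)\,\lim_{a\uparrow1}\Big[\frac1{1-a^2}-\big\langle(1-AB)^{-1}\phi,\psi\big\rangle\Big].\tag{4.2}$$

*Step 3: the limit.* Fix $r\in(1,1/q)$ and let $a>1/r$. Move the contour for $\phi_k$ across the pole $1/a$, to the circle through $r$. There, expand $(1-aw)^{-1}=-\sum_{l\ge1}(aw)^{-l}$. This gives
$$\phi_k=a^kG(1/a)-\sum_{l\ge1}a^{-l}u_{k+l},$$
and similarly for $\psi_k$. With $\mathbf a=(a^i)_{i\ge0}$ and $\mathbf a^*=(a^{-i-1})_{i\ge0}$, we get
$$\phi=\alpha\mathbf a-A\mathbf a^*,\qquad \psi=\tilde\alpha\mathbf a-B\mathbf a^*,\qquad \alpha=a^{m+1}G(1/a),\quad \tilde\alpha=a^{m+1}/G(a).$$
Thus $(1-AB)^{-1}\phi=\alpha\mathbf a-(1-AB)^{-1}A(\mathbf a^*-\alpha B\mathbf a)$. The bracket in (4.2) therefore equals
$$\frac{1-\alpha\tilde\alpha}{1-a^2}+\alpha\langle B\mathbf a^*,\mathbf a\rangle+\big\langle(1-AB)^{-1}A(\mathbf a^*-\alpha B\mathbf a),\ \tilde\alpha\mathbf a-B\mathbf a^*\big\rangle.$$
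Since $G(1)=1$, the first term tends to $m+1-G'(1)$. The kernels of $B$ and $(1-AB)^{-1}A$ are $O(r^{-i-j})$. By dominated convergence, the other two terms tend to the two pairings in $\mathcal D$. ∎

*Proof of Theorem 3.* Here all constants depend only on $q_0$.

First take $M=N=0$, so that $G=\widetilde G=Q$. With $r=q_0^{-1/2}$, we have $|u_k|=|v_k|\le Cr^{-k}$ for $k\ge0$, and $|Q'(1)|\le C$. For $n\ge n_0(q_0)$, Proposition 8 gives
$$\tau_n=\big(1+O(r^{-2n})\big)\big(n+O(1)\big)=n+O(1).$$
For $n<n_0$, Lemma 5 gives $0\le\tau_n\le n_0$. Using Lemma 5 again, we conclude that $\Theta(n)=n_++O(1)$ for all $n\in\mathbb Z$.

For general $M$ and $N$, Proposition 7 and Lemma 5 now give
$$\mathbb E(h+m)_+=\mathbb E\,\Theta(h+m)+O(1)=S_{m+N}(X;Y)+O(1)=\tau_{m+N}+O(1).$$
Proposition 8 completes the proof. ∎

## 5. Proof of Theorem 2

Assume the hypotheses of Theorem 2. Fix $s$, and let $m=\lfloor s\sigma-\bar h\rfloor$. Define
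$$\mathsf a_c(t)=e^{2c^3/3+ct}\operatorname{Ai}(t+c^2)=\frac1{2\pi i}\int_{\eta+i\mathbb R}e^{z^3/3+cz^2-tz}\,dz,\qquad \eta=|c|+1.\tag{5.1}$$
The second equality is the Airy integral in the variable $z+c$.

**Lemma 9.** *For large $\sigma$ and all $k\ge0$, we have $\sigma|u_{m+k}|+\sigma|v_{m+k}|\le Ce^{-k/(2\sigma)}$. If $k/\sigma\to t$, then $\sigma u_{m+k}\to\mathsf a_c(s+t)$ and $\sigma v_{m+k}\to\mathsf a_{-c}(s+t)$.*

*Proof.* We have $\widetilde G(w)=w^{M-N}G^*(w)$, where $G^*$ is obtained from $G$ by the substitution
$$(b_1,b_2,M,N)\mapsto(1-b_2,1-b_1,N,M).$$
This substitution preserves (1.2), with $c$ replaced by $-c$. It replaces $\bar h$ by $\bar h+M-N$, which accounts for the factor $w^{M-N}$. So it suffices to treat $u$. Write
$$u_{m+k}=\frac1{2\pi i}\oint\Omega(w)Q(w)\frac{dw}{w^{k+1}},\qquad \Omega(w)=w^{-m}\frac{(1-b_2+b_2w)^M}{(1-b_1+b_1w)^N},$$
and put $\Delta=M\chi_2-N\chi_1$.

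*Local limit.* Near $z=0$,
$$\log(1-b+be^z)=bz+b(1-b)\Big[\frac{z^2}2+(1-2b)\frac{z^3}6+z^4\varrho(b,z)\Big],$$
where $\varrho$ and $\partial_b\varrho$ are bounded for $b$ in a compact subinterval of $(0,1)$. For any function $f$,
$$M\chi_2f(b_2)-N\chi_1f(b_1)=\Delta f(b_2)-N\chi_1\big(f(b_1)-f(b_2)\big).$$
By (1.2), this is $(2c+o(1))\sigma^2$ for $f=1$, it is $(2+o(1))\sigma^3$ for $f=1-2b$, and it is $O(\sigma^3)$ for $f=\varrho(\cdot,z)$. Therefore, locally uniformly in $z$,
$$\Omega(e^{z/\sigma})\to e^{z^3/3+cz^2-sz}.\tag{5.2}$$

*Global bound.* Let $\epsilon=\eta/\sigma$, and integrate over the circle
$$1-b_1+b_1w=(1+b_1\epsilon)e^{i\theta},\qquad|\theta|\le\pi.$$
It is centered at $-x$ and passes through $1+\epsilon$. The denominator of $\Omega$ has constant modulus on it. Put $\beta=(1+b_1\epsilon)(1-\cos\theta)/b_1^2$, so that $\beta\ge\theta^2/5$. Then
$$|w|^2=(1+\epsilon)^2+2(1-b_1)\beta,\qquad |1-b_2+b_2w|^2=(1+b_2\epsilon)^2-2b_2(b_1-b_2)\beta.$$
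Let $D=Mb_2(b_1-b_2)$. Then $(1-b_2)D\sim\sigma^3$ and $(1-b_1)\bar h=D-\Delta$. In particular, $-m>0$ for large $\sigma$. The inequality $\log(1+t)\le t$ gives
$$\begin{aligned}
\log\Big|\frac{\Omega(w)}{\Omega(1+\epsilon)}\Big|&\le\beta\Big[\frac{-m(1-b_1)}{(1+\epsilon)^2}-\frac D{(1+b_2\epsilon)^2}\Big]\\
&=\beta\big[-\Delta-2(1-b_2)D\epsilon+O(\sigma)\big]\\
&=-2\beta\sigma^2\big(c+\eta+o(1)\big)\ \le\ -\sigma^2\theta^2/5.
\end{aligned}$$

By (5.2), $\Omega(1+\epsilon)$ is bounded. On the circle we have $|w|\ge1+\epsilon$ and $\operatorname{Re}w\le1+\epsilon<q_0^{-1/2}$. So $Q$ is uniformly bounded there, and $|w|^{-k}\le e^{-k/(2\sigma)}$. The integrand is thus at most $Ce^{-k/(2\sigma)}e^{-\sigma^2\theta^2/5}$, which proves the stated bound.

Finally, substitute $\theta=b_1\vartheta/\sigma$. For fixed $\vartheta$, we have $\sigma\log w\to\eta+i\vartheta$, $\sigma\,dw/d\vartheta\to i$ and $Q(w)\to1$. Dominated convergence, (5.2) and (5.1) give the limit. ∎

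**Convergence of $\mathcal D$.** We have $N-\bar h\ge N(1-b_1)\ge(1+o(1))\sigma^3$. So $m\ge-N$ for large $\sigma$, and Theorem 3 applies.

Replace its matrix $A$ by the step kernel $A^\sigma(\xi,\xi')=\sigma A_{\lfloor\sigma\xi\rfloor,\lfloor\sigma\xi'\rfloor}$ on $(0,\infty)$, and likewise $B$. This preserves the determinant and divides the pairings by $\sigma$. Since $G'(1)=-\bar h+O(1)$, Theorem 3 gives
$$\sigma^{-1}\mathbb E(h+m)_+=\mathcal D\big(s+o(1);A^\sigma,B^\sigma\big)+o(1).$$
By Lemma 9, the step kernels are bounded by $Ce^{-(\xi+\xi')/2}$ and converge pointwise to
$$\mathsf A(\xi,\xi')=\mathsf a_c(s+\xi+\xi'),\qquad \mathsf B(\xi,\xi')=\mathsf a_{-c}(s+\xi+\xi').$$

Put $p(\xi)=e^{2c^3/3+c(s+\xi)}$. Substituting into the definitions of Section 1.1 gives
$$\mathsf{AB}(\xi,\xi')=\frac{p(\xi)}{p(\xi')}\mathsf K(s+\xi,s+\xi'),\qquad s+\langle\mathsf B\mathbf 1,\mathbf 1\rangle=\mathcal R,$$
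$$(\mathbf 1-\mathsf B\mathbf 1)(\xi)=\frac{\Psi(s+\xi)}{p(\xi)},\qquad \mathsf A(\mathbf 1-\mathsf B\mathbf 1)(\xi)=-p(\xi)\Phi(s+\xi).$$
Conjugation by $p$ leaves the Fredholm series unchanged, so $\det(1-\mathsf{AB})=\det(1-\mathsf K)>0$. The function $(1-\mathsf K)^{-1}\Phi=\Phi+\mathsf K(1-\mathsf K)^{-1}\Phi$ decays faster than any exponential, so we may conjugate the resolvent as well. Hence $\mathcal D(s;\mathsf A,\mathsf B)=\mathcal G_c(s)$.

The step kernels converge in Hilbert–Schmidt norm, so $A^\sigma B^\sigma\to\mathsf{AB}$ in trace norm. Thus the determinants converge, and the resolvents converge in norm. The pairings converge by (1.3) and dominated convergence. We have proved that, for every $s$,
$$\mathcal G^\sigma(s):=\mathbb E\Big(s+\frac{h-\bar h}\sigma\Big)_+\longrightarrow\mathcal G_c(s).$$

**Differentiation.** The function $\mathcal G^\sigma$ is a primitive of the nondecreasing function $s\mapsto\mathbb P[h\ge\bar h-s\sigma]$. So if $|s'-s|<\varepsilon$,
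$$\frac{\mathcal G^\sigma(s-\varepsilon)-\mathcal G^\sigma(s-2\varepsilon)}\varepsilon\le\mathbb P[h\ge\bar h-s'\sigma]\le\frac{\mathcal G^\sigma(s+2\varepsilon)-\mathcal G^\sigma(s+\varepsilon)}\varepsilon.$$
Let $\sigma\to\infty$ and then $\varepsilon\to0$. Both bounds tend to $\mathcal G_c'(s)=F_{{\rm BR};c}(s)$. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

Let $\omega$ be the common value of the two sides of (1.1). Then
$$\omega^2=(1-\delta_1)(1-\delta_2)\chi_1\chi_2,\qquad b_1-b_2=\frac{\omega(\delta_2-\delta_1)}{(1-\delta_1)(1-\delta_2)}.\tag{6.1}$$

### 6.1. The six-vertex model

By (1.1), $\mathsf x=(1-\delta_2)b_1/b_2$ and $\mathsf y=(1-\delta_1)b_2/b_1$. Together with (6.1), this gives
$$\mathsf x\chi_2=\mathsf y\chi_1=\omega,\qquad \omega(b_1-b_2)=\mathcal F^3,\qquad \omega\varsigma=2\mathcal F^2,\qquad \mathsf yb_1-\mathsf xb_2=b_1b_2(\delta_2-\delta_1).$$
Take $M=\lfloor\mathsf x(T+\varsigma cT^{2/3})\rfloor$, $N=\lfloor\mathsf yT\rfloor$ and $\sigma=\mathcal FT^{1/3}$. Then (1.2) holds, and
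$$\bar h=b_1b_2(\delta_2-\delta_1)T-b_1(1-\delta_2)\varsigma cT^{2/3}+O(1).$$
Theorem 2 gives part (b). ∎

### 6.2. The ASEP

**Lemma 10.** *Fix $t>0$ and $k\in\mathbb Z$. Consider the six-vertex model with*
$$\delta_1=\varepsilon L+\varepsilon^2,\qquad\delta_2=\varepsilon R,\qquad b_1=b,\qquad N=\lfloor t/\varepsilon\rfloor,\qquad M=N+k,$$
*and with $b_2$ given by (1.1). As $\varepsilon\downarrow0$, the law of $h$ converges in total variation to that of $J_t(k)$.*

The term $\varepsilon^2$ keeps $q>0$ when $L=0$.

*Proof.* At the vertex in column $j$ and row $i$, label the left and top edges $j-i$, and label the bottom and right edges $j-i+1$. These labels are consistent between vertices. Regard labels as sites and arrows as particles. The left inputs are the sites $\le0$, and the bottom inputs are the sites $\ge1$.

Let this vertex act at time $\varepsilon(i+j)/2$ on the bond $\{j-i,j-i+1\}$. It attempts a right jump with probability $\delta_2$, attempts a left jump with probability $\delta_1$, and otherwise does nothing.

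By additivity, $h(j,i)-h(j-1,i-1)$ is the net number of right jumps at this vertex. Sum along the diagonal $j-i=k$. With $\eta_l$ the initial occupation of site $l$, we get
$$h=\sum_{k<l\le0}\eta_l-\sum_{0<l\le k}\eta_l+\big(\text{net flux across }\{k,k+1\}\text{ up to time }\varepsilon(N+k/2)\big).$$
The same formula, with final time $t$, gives $J_t(k)$ for the ASEP.

In any fixed finite window of sites, the initial occupations converge to independent Bernoulli$(b)$ variables. The attempt times converge to independent Poisson processes of rates $R$ and $L$ on each bond. These limits form the graphical construction of the ASEP. In particular, the time-ordered list of attempts in the window, up to the final time, converges in law.

If the window is large, then with probability close to one it contains a bond with no attempts on each side of $\{k,k+1\}$. On that event, $h$ and $J_t(k)$ are the same function of the list and of the initial occupations in the window. So $h\to J_t(k)$ in law. Both are integer valued, so the convergence holds in total variation. ∎

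Now take $t=T/(R-L)$ and $k=\lfloor(1-2b)T+2c\chi^{1/3}T^{2/3}\rfloor$. Let $\varepsilon\downarrow0$ with $T$ fixed. Then $q\to L/R$ and, by (6.1), $b_2\to b$ and $N(b_1-b_2)\to\chi T$. Since $\chi_1-\chi_2=(b_1-b_2)(1-b_1-b_2)$, it follows that
$$\begin{aligned}
N\chi_1(b_1-b_2)&\to\chi^2T,\\
M\chi_2-N\chi_1&\to\chi\big(k-(1-2b)T\big)=2c\chi^{4/3}T^{2/3}+O(1),\\
\bar h&\to\chi T-bk=b^2T-2bc\chi^{1/3}T^{2/3}+O(1).
\end{aligned}$$
For each $T$, choose $\varepsilon$ so small that all these quantities are within $1/T$ of their limits, and so that the total variation distance in Lemma 10 is at most $1/T$. For large $T$, the resulting models satisfy the hypotheses of Theorem 2, with $\sigma=\chi^{2/3}T^{1/3}$ and any $q_0\in(L/R,1)$. Theorem 2 gives part (a). ∎
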